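\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbf F}
\renewcommand{\P}{\mathbf P}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\PS}{\mathsf{PSPACE}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\defn}[1]{\textbf{#1}}

\title{A simpler proof that the temporal logic of two-dimensional Minkowski
spacetime with slower-than-light accessibility is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

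\begin{abstract}
Hirsch and McLean proved that temporal validity is PSPACE-complete over
two-dimensional Minkowski spacetime with slower-than-light accessibility,
whether irreflexive or reflexive. We give a simpler, self-contained proof of
the upper bound. A model is treated as a finite family of monotone curves,
swept by one light line. The possible behaviours of a family are obtained from
those of smaller families by an expression of fixed depth. This gives
decidability and the space bound together.
\end{abstract}

\section{Introduction}

Take the two light lines through an event as coordinate axes. Minkowski
spacetime with one spatial dimension then becomes the plane $\R^2$, and the
events that a signal slower than light can connect are those related by
\[
(x,y)\prec(x',y')\iff x<x'\text{ and }y<y'.
\]
We write $\preceq$ for the reflexive closure of $\prec$.

With only a future modality, the logic of $(\R^2,\preceq)$ is $\mathbf{S4.2}$,
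by a theorem of Goldblatt \cite{Gol}, and that of $(\R^2,\prec)$ is
$\mathbf{OI.2}$, by a theorem of Shapirovsky and Shehtman \cite{SS}. Each of
these logics is $\PS$-complete \cite{Sha}.

The problem for the \emph{temporal} language, which also has a past modality,
goes back to Shehtman \cite{She}. Hirsch and Reynolds \cite{HR} established
$\PS$-completeness when signals may travel at the speed of light. Hirsch and
McLean \cite{HM} adapted that argument to obtain the following result, and
later gave an exposition of both proofs \cite{HM2}.

\medskip\noindent\textbf{Theorem~\ref{pspace}.}
\emph{Validity of formulas of the basic temporal language is $\PS$-complete
over $(\R^2,\prec)$, and also over $(\R^2,\preceq)$.}
\medskip

Their proof describes a rectangle by maximal consistent sets and clusters at
its four corners and on both sides of its four edges. These descriptions are
closed under three operations, nested to arbitrary depth. Two equivalence
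relations and a lemma on partitions of an interval show that all rectangles
are generated. A second decomposition then controls the space used by a
recursive algorithm.

Two observations let us dispense with most of this. First, the region where a
formula $\F\psi$ or $\P\psi$ holds is bounded by a monotone curve. We can
therefore work with vertical strips, which have two sides and no corners, and
record at each side only the order of the curves and one bit per curve.
Second, there is no need to analyse how the places where all the curves meet
accumulate. Between the first and last such place, either some curve is
constant, and five simple pieces suffice, or no curve is, and a single shuffle
suffices. The operations are then nested only a fixed number of times for each
curve, so the space bound needs no further geometry.

Joins, limits and shuffles come from work on linear orders by L\"auchli and
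Leonard \cite{LL} and Burgess and Gurevich \cite{BG}; Reynolds \cite{Rey} and
Rabinovich \cite{Rab} obtained $\PS$ bounds for linear time by controlling
their nesting. From \cite{HR,HM} we take the use of these operations in the
plane, the induction according to where boundary curves meet, dense filling,
and the idea that a shuffle needs only one component per formula. Plane sweeps
were used for two-variable logic by Schwentick and Zeume \cite{SZ}. We rely on
none of the results of those papers. We quote only Savitch's reachability
algorithm \cite{Sav} and, as in \cite{HM}, the modal results above for the
lower bound. We do not treat the applications to interval logic in \cite{HM}.

The argument runs as follows.
\begin{enumerate}
\item Section~\ref{sec:strips} defines \emph{strips}, which are labelled
families of monotone curves.
\item Section~\ref{sec:types} assigns each strip a finite \emph{type},
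expresses satisfiability in terms of types, and defines the \emph{derivable}
types.
\item Section~\ref{sec:sound} builds a strip for each derivable type.
\item Section~\ref{sec:complete} derives the type of each strip.
\item Section~\ref{sec:pspace} reads off the algorithm.
\end{enumerate}
The two main decompositions are carried out in Section~\ref{sec:complete}. The
supporting lemmas are proved in the appendix.

\section{Preliminaries and strips}\label{sec:strips}

Formulas are built from variables using $\neg$, $\vee$, $\F$ and $\P$. The
formula $\F\psi$ holds at a point if $\psi$ holds at some later point, and
$\P\psi$ holds if $\psi$ holds at some earlier point. We fix a formula $\phi$
with $n$ distinct subformulas and ask whether it is satisfiable in
$(\R^2,\prec)$.

The \defn{future marks} are the subformulas of $\F\phi$ of the form $\F\psi$,
together with two new symbols $\lo$ and $\hi$. The \defn{past marks} are the
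subformulas of the form $\P\psi$. Let $M$ be the set of all marks, so
$|M|\le n+3$.

Each mark will have a curve. The formula $\F\psi$ is to hold strictly below
its curve and $\P\psi$ strictly above its curve. The curves of $\lo$ and $\hi$
will be the floor and ceiling of the model. In the next definition, think of a
point for which $c$ lists the curves strictly below it, and $d$ those below or
through it.

\begin{definition}\label{labels}
For $c\subseteq d\subseteq M$ we define a family $\Lambda(c,d)$ of subsets of
$M$. If $\lo\notin c$ or $\hi\in d$, put $\Lambda(c,d)=\{\emptyset\}$.
Otherwise, extend each truth assignment $v$ for the variables of $\phi$ to the
subformulas of $\F\phi$ by the Boolean rules and
\begin{equation}\label{stipulate}
\F\psi\text{ is true}\iff\F\psi\notin d,\qquad
\P\psi\text{ is true}\iff\P\psi\in c.
\end{equation}
Let $w_v$ be the set of marks $\F\psi$ and $\P\psi$ for which $\psi$ is true.
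Then $\Lambda(c,d)$ consists of the sets $w_v$ that contain no future mark in
$c$ and no past mark outside $d$.
\end{definition}

We write $f(x^-)$ and $f(x^+)$ for the left and right limits of a function
$f$. Whenever $c\subsetneq d\subseteq M$ are given, $D$ denotes $d\setminus c$.

\begin{definition}\label{strip}
A \defn{$(c,d)$-strip} over a nonempty bounded interval $(a,b)$ consists of a
bounded nonincreasing function $f_\mu\colon(a,b)\to\R$ for each $\mu\in D$,
called a \defn{curve}, and a \defn{label}, which is a subset of $M$, for each
point of $(a,b)\times\R$. A point whose label contains $\mu$ is a
\defn{witness} of $\mu$. For $\mu\in D$ and $a<x<b$, a \defn{tip} of $\mu$ is
\begin{itemize}
\item for a future mark, a point $(x,f_\mu(x^-))$ such that
$f_\mu(x')<f_\mu(x^-)$ for all $x'>x$;
\item for a past mark, a point $(x,f_\mu(x^+))$ such that
$f_\mu(x')>f_\mu(x^+)$ for all $x'<x$.
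\end{itemize}
Two conditions are imposed.
\begin{enumerate}
\item[(S1)] The label of $(x,y)$ belongs to
\[
\Lambda\bigl(c\cup\{\mu\in D\mid f_\mu(x^-)<y\},\;
c\cup\{\mu\in D\mid f_\mu(x^+)\le y\}\bigr).
\]
\item[(S2)] Every tip of $\mu$ is in the closure of the set of witnesses of
$\mu$.
\end{enumerate}
A \defn{$(c,d)$-seam} is a vertical line, with abscissa $x$ say, together with
numbers $f_\mu(x^-)\ge f_\mu(x^+)$ for $\mu\in D$ and labels satisfying (S1).
A strip or seam is \defn{flat} if all its curves have one and the same
constant value.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\draw[dashed] (0,-.2)--(0,3.7);
\draw[dashed] (8,-.2)--(8,3.7);
\draw[dotted] (4,-.2)--(4,3.7);
\draw[very thick,gray] (0,3.4)--(2.5,3.4)--(2.5,2.8)--(4,1.8)--(7,1.8)
  --(7,1)--(8,1);
\draw[thick] (0,2.5)--(1.5,2.5)--(1.5,1.8)--(4,1.8)--(4,.9)--(6,.9)
  --(6,.2)--(8,.2);
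\foreach \p in {(1.5,2.5),(4,1.8),(6,.9)} {\fill \p circle (2.5pt);}
\node[below] at (0,-.2) {$a$};
\node[below] at (4,-.2) {$x$};
\node[below] at (8,-.2) {$b$};
\end{tikzpicture}
\caption{A strip with two curves, their jumps drawn as vertical segments. The
black curve belongs to a future mark and the dots are its tips.}
\label{fig:strip}
\end{figure}

Figure~\ref{fig:strip} shows an example. Both conditions are local, so a strip
$S$ restricts to a strip $S(p,q)$ over each subinterval $(p,q)$. Each vertical
line of $S$ is a seam. By (S1), a witness $(x,y)$ of $\mu\in D$ satisfies
\begin{equation}\label{side}
y\le f_\mu(x^-)\text{ if $\mu$ is a future mark},\qquad
y\ge f_\mu(x^+)\text{ if $\mu$ is a past mark}.
\end{equation}
The \defn{dual} of an argument is obtained by rotating the plane through
$180^\circ$ and exchanging future with past. We omit dual arguments.

\begin{lemma}[drops]\label{drop}
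In a strip over $(a,b)$, let $\mu\in D$ be a future mark, let $a\le x<b$, and
let $f_\mu(b^-)\le y<f_\mu(x^+)$. Then $\mu$ has a witness
$(x',y')\succ(x,y)$. The dual holds for past marks. In particular, a mark
whose curve is not constant has a witness.
\end{lemma}

\section{Types}\label{sec:types}

The \defn{cuts} of a strip over $(a,b)$ are the symbols $x^-$ for $a<x\le b$
and $x^+$ for $a\le x<b$. They are ordered by abscissa, with $x^-<x^+$. Cuts
other than $a^+$ and $b^-$ are \defn{inner}.

\begin{definition}
A \defn{state} $s$ is a total preorder $\le_s$ on $D$ together with a subset
of $D$, whose members are \defn{flagged}. The state of a strip at $x^-$ orders
the marks by the values $f_\mu(x^-)$, and flags $\mu$ if $(x,f_\mu(x^-))$ is a
limit of witnesses of $\mu$ lying strictly left of $x$. The state at $x^+$ is
defined dually. A state, or a cut having that state, is \defn{pinched} if all
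marks of $D$ are tied in its preorder. For any set $K$, let $\pi_K$ be the
pinched state that flags $K\cap D$.
\end{definition}

In Figure~\ref{fig:strip} the cut $x^-$ is pinched and $x^+$ is not.

A mark \defn{moves} in a strip if its curve is not constant, and in a seam if
$f_\mu(x^-)>f_\mu(x^+)$. Let $\dot D=\{\dot\mu\mid\mu\in D\}$ be a set of new
symbols. The \defn{content} of a strip or seam consists of each $\mu\in M$
that has a witness in it, and each $\dot\mu\in\dot D$ such that $\mu$ moves in
it.

\begin{definition}\label{type}
A \defn{$(c,d)$-type} is a triple $(s,t,K)$, where $s,t$ are states and
$K\subseteq M\cup\dot D$. A \defn{weakening} of it is obtained by removing
any flags from $s$ and $t$ and any elements from $K$.

The type of a strip over $(a,b)$ consists of its states at $a^+$ and $b^-$ and
its content. The strip \defn{realises} this type and all its weakenings.

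A seam at $x$ realises $(s,t,K)$ if its values at $x^-$ and $x^+$ are ordered
by $\le_s$ and $\le_t$ respectively, its content includes $K$, and
\begin{itemize}
\item each future mark $\mu$ that moves is flagged in $s$, or has
$(x,f_\mu(x^-))$ in the closure of its witnesses on the seam;
\item each past mark $\mu$ that moves is flagged in $t$, or has
$(x,f_\mu(x^+))$ in the closure of its witnesses on the seam.
\end{itemize}
A type realised by a seam is a \defn{seam type}.
\end{definition}

Thus strips supply flags and seams use them. A seam type remains one if flags
are added, and a flat seam realises $(s,t,\emptyset)$ for all pinched $s$
and $t$.

Call an $(\emptyset,M)$-type $(s,t,K)$ \defn{accepting} if $\F\phi\in K$, each
mark $\F\psi$ is flagged in $t$ or satisfies $\F\psi\le_t\lo$, and each mark
$\P\psi$ is flagged in $s$ or satisfies $\hi\le_s\P\psi$.

\begin{lemma}[truth]\label{truth}
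The formula $\phi$ is satisfiable in $(\R^2,\prec)$ if and only if some
$(\emptyset,M)$-strip realises an accepting type.
\end{lemma}

We next define the operations that generate the types of strips.

\begin{definition}\label{operations}
Let $\cX$ be a set of $(c,d)$-types.
\begin{enumerate}
\item Let $c\subsetneq e\subsetneq d$. The \defn{stack} of a $(c,e)$-type
$(s,t,K)$ and an $(e,d)$-type $(s',t',K')$ is $(ss',tt',K\cup K')$. Here $ss'$
keeps the orders and flags of $s$ and $s'$ and puts $e\setminus c$ strictly
below $d\setminus e$, and likewise for $tt'$.

\item If $(t,s',J)$ is a seam type, then $(s,t',K\cup J\cup K')$ is a
\defn{join} of $(s,t,K)$ and $(s',t',K')$. We write $\cX^*$ for the closure of
$\cX$ under joins and weakening.

\item Let $(s,t,K)\in\cX$ and let $(t,s,\emptyset)$ be a seam type. If
$\dot\mu\in K$ for every $\mu$ not minimal in $s$, then $(s,\pi_K,K)$ is a
\defn{limit} over $\cX$. Dually, if $\dot\mu\in K$ for every $\mu$ not maximal
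in $t$, then so is $(\pi_K,t,K)$. Let $\Lim\cX$ be the set of weakenings of
limits over $\cX$.

\item A \defn{block} over $\cX$ is either a single seam type, or a member of
$\cX$ optionally preceded and optionally followed by a seam type, with adjacent
states equal. In all cases its first and last states must be pinched. Its
content is the union of the third components of its types.

Suppose that a flat seam exists, that $D\subseteq W\subseteq M$, and that each
member of $W$ is in the content of some block over $\cX$. Then
$(\pi_D,\pi_D,W\cup\dot D)$ is a \defn{shuffle} over $\cX$. Let $\Sh\cX$ be
the set of weakenings of shuffles over $\cX$.
\end{enumerate}
\end{definition}

\begin{definition}\label{derivable}
We define the \defn{derivable} $(c,d)$-types by recursion on $|D|$. Let $\cB$
consist of the types realised by flat $(c,d)$-strips, and the weakenings of
stacks of a derivable $(c,e)$-type and a derivable $(e,d)$-type, for
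$c\subsetneq e\subsetneq d$. Put
\begin{equation}\label{normal}
\cL=\bigl(\cB\cup\Lim(\cB^*)\bigr)^*,\qquad
\cT=\bigl(\cL\cup\Sh\cL\bigr)^*.
\end{equation}
The derivable $(c,d)$-types are the members of $\cT$.
\end{definition}

When $|D|=1$ there are no stacks, so the recursion needs no separate base
case. Its basic ingredients are easy to recognise.

\begin{lemma}\label{basic}
Given $c$, $d$ and a $(c,d)$-type, space polynomial in $n$ suffices to decide
whether a flat seam exists, whether a flat strip realises the type, and
whether it is a seam type.
\end{lemma}

\section{From derivable types to strips}\label{sec:sound}

Each operation of Definition~\ref{operations} corresponds to a construction.
We place two strips one above the other for a stack, and side by side for a
join. For a limit we repeat one strip while contracting it towards a point.
For a shuffle we insert shrinking copies of blocks densely along a descending
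line.

\begin{lemma}[stacks]\label{stack}
If two types are realised by strips, so is their stack.
\end{lemma}

\begin{lemma}[joins]\label{join}
If two types are realised by strips, so is every join of them.
\end{lemma}

\begin{lemma}[limits]\label{limit}
If every member of $\cX$ is realised by a strip, so is every limit over $\cX$.
\end{lemma}

\begin{lemma}[shuffles]\label{shuffle}
If every member of $\cX$ is realised by a strip, so is every shuffle
over $\cX$.
\end{lemma}

Induction on $|D|$ now gives the first half of our characterisation.

\begin{lemma}\label{sound}
Every derivable type is realised by a strip.
\end{lemma}

\section{From strips to derivable types}\label{sec:complete}

We prove by induction on $|D|$ that the type of every $(c,d)$-strip is
derivable. Fix a $(c,d)$-strip $S$ over $(a,b)$, and assume the claim for
strips with fewer curves.

\begin{lemma}[cutting]\label{cut}
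The seam of $S$ at $x$ realises the type formed by the states of $S$ at $x^-$
and $x^+$ and the content of that seam. Consequently, if finitely many vertical
lines divide $S$ into strips with types in $\cX$, then the type of $S$ is
in $\cX^*$.
\end{lemma}

Call $S$ \defn{split} if $D$ can be partitioned into nonempty sets of lower
and upper marks so that $f_\mu(a^+)<f_\nu(b^-)$ for all lower $\mu$ and upper
$\nu$. Restrictions of a split strip are split. The induction hypothesis is
used only for the next lemma.

\begin{lemma}[splitting]\label{split}
If $S$ is split, its type is in $\cB$.
\end{lemma}

\begin{lemma}\label{unpinched}
If no inner cut of $S$ is pinched, its type is in $\cL$.
\end{lemma}

\begin{proof}
Suppose first that no cut at all is pinched. At each cut the curves have at
least two different limits. So each $x\in[a,b]$ has an open interval around it
on which the parts of $S$ to the left and right of $x$ are split or empty.
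Finitely many of these intervals cover $[a,b]$. Cutting at their endpoints and
at the corresponding points $x$ divides $S$ into split strips. By
Lemmas~\ref{cut} and~\ref{split}, the type of $S$ is in $\cB^*$.

In general, cut $S$ at some $m\in(a,b)$. By duality and the first paragraph,
we need only treat $S(m,b)$ when $b^-$ is pinched. There are finitely many
states, so we can choose $m<x_1<x_2<\cdots$ converging to $b$ with the same
state $s$ at every $x_i^+$. Let $K$ be the content of $S(x_1,b)$. As $K$ is
finite, $S(x_1,x_j)$ already has content $K$ for some $j>1$. Its type
$(s,t,K)$ is in $\cB^*$ by the first paragraph, and the seam at $x_j$ realises
$(t,s,\emptyset)$.

If $\mu$ is not minimal in $s$, then for some $\nu$ we have
\[
f_\mu(x_1^+)>f_\nu(x_1^+)\ge f_\nu(b^-)=f_\mu(b^-),
\]
so $\dot\mu\in K$. Hence $(s,\pi_K,K)$ is a limit over $\cB^*$. Every mark
flagged at $b^-$ belongs to $K$, so the type of $S(x_1,b)$ is a weakening of
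this limit. Finally, the type of $S(m,x_1)$ is in $\cB^*$, and Lemma~\ref{cut}
applies.
\end{proof}

\begin{lemma}\label{complete}
The type of $S$ is in $\cT$.
\end{lemma}

\begin{proof}
By Lemma~\ref{unpinched} we may assume that some inner cut $x^-$ or $x^+$ is
pinched, at height $h$ say. By (S1), the label of $(x,h)$ is in
$\Lambda(c,d)$, while points far below and far above it have labels in
$\Lambda(c,c)$ and $\Lambda(d,d)$. So a flat seam exists.

Every nonempty set of cuts has a supremum and an infimum. If all its members
are pinched then so are these, since $f_\mu(x'^{\pm})\to f_\mu(x^-)$ as
$x'\uparrow x$, and dually. Let $\alpha$ and $\beta$ be the first and last
pinched cuts, with abscissae $p\le q$. The strips $S(a,p)$ and $S(q,b)$, where
present, have types in $\cL$ by Lemma~\ref{unpinched}. If $p=q$ we are done by
Lemma~\ref{cut}, so let $p<q$.

\smallskip
\emph{Case 1: some curve is constant on $(p,q)$.} If $S(p,q)$ has no pinched
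cut, its type is in $\cL$ and we are done. Otherwise let $p'\le q'$ be the
abscissae of its first and last pinched cuts. At both cuts every curve agrees
with the constant one, so by monotonicity this holds throughout $(p',q')$.
Cutting at $p,p',q',q$ therefore divides $S$ into at most five strips, each of
which is flat or has no pinched inner cut. The type of $S$ is in $\cL$.

\smallskip
\emph{Case 2: no curve is constant on $(p,q)$.} Let $W$ be the set of marks
with a witness between $\alpha$ and $\beta$, meaning at an abscissa $x$ with
$\alpha\le x^-<x^+\le\beta$. Lemma~\ref{drop}, applied to $S(p,q)$, gives
$D\subseteq W$.

For such an $x$, take the last pinched cut at or before $x^-$ and the first at
or after $x^+$. The part of $S$ between them is either a single seam, or a
strip with no pinched inner cut, possibly with a seam at one or both ends. By
Lemmas~\ref{cut} and~\ref{unpinched} it yields a block over $\cL$, whose
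content includes every mark witnessed at abscissa $x$. Hence
$\tau=(\pi_D,\pi_D,W\cup\dot D)$ is a shuffle over $\cL$.

It remains to attach the ends. If $p=a$ there is nothing to attach on the
left. If $p>a$, join the type of $S(a,p)$ to $\tau$. When $\alpha=p^+$, use the
seam of $S$ at $p$, which is possible because $\pi_D$ has every flag. When
$\alpha=p^-$, use a flat seam instead; the content of the discarded seam is
already included in $W\cup\dot D$. Treat the right end dually. The result is
in $\cT$, and the type of $S$ is a weakening of it.
\end{proof}

This completes the induction. Together with Lemma~\ref{sound}, it gives the
following.

\begin{lemma}\label{main}
A type is realised by a strip if and only if it is derivable.
\end{lemma}

\begin{theorem}\label{decidable}
Validity of formulas of the basic temporal language is decidable over
$(\R^2,\prec)$, and also over $(\R^2,\preceq)$.
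\end{theorem}

\begin{proof}
By Lemmas~\ref{truth} and~\ref{main}, $\phi$ is satisfiable in $(\R^2,\prec)$
exactly when some accepting type is derivable. There are finitely many types,
and Definition~\ref{derivable} is effective by Lemma~\ref{basic}.

For $(\R^2,\preceq)$, work from the inside out, replacing each $\F\psi$ by
$\psi\vee\F\psi$ and each $\P\psi$ by $\psi\vee\P\psi$. The new formula holds
under $\prec$ wherever the old one holds under $\preceq$, and nowhere else.
\end{proof}

\section{A PSPACE procedure for derivable types}\label{sec:pspace}

The procedure simply evaluates \eqref{normal}, recomputing each answer
whenever it is needed.

\begin{theorem}\label{pspace}
Validity of formulas of the basic temporal language is $\PS$-complete over
$(\R^2,\prec)$, and also over $(\R^2,\preceq)$.
\end{theorem}

\begin{proof}
The valid formulas without $\P$ form $\mathbf{OI.2}$ for the first frame
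\cite{SS} and $\mathbf{S4.2}$ for the second \cite{Gol}. Both logics are
$\PS$-hard \cite{Sha}, which gives the lower bounds.

A type occupies $O(n^2)$ bits. Suppose that membership in $\cX$ can be decided
in space $N$. We claim that membership in $\Lim\cX$, $\Sh\cX$ and $\cX^*$ can
be decided in space $N+g(n)$, where $g$ is a polynomial independent of $\cX$.

For $\Lim\cX$, run through all types $(s,t,K)$. For $\Sh\cX$, run through all
sets $W$ and, for each member of $W$ in turn, all sequences of at most three
types. The conditions are checked using Lemma~\ref{basic} and the test for
$\cX$, whose space is reused.

For $\cX^*$, note that joins are associative, and that weakenings can be
postponed to the end because adding flags preserves seam types. Form the graph
whose vertices are the types, with an edge from $\tau$ to each join of $\tau$
with a member of $\cX$. Then $\cX^*$ consists of the weakenings of vertices
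reachable from $\cX$. Savitch's algorithm \cite{Sav} decides reachability
among $2^m$ vertices in space $O(m^2)$ plus the space for one edge test. This
proves the claim.

Membership in $\cB$ is decided by Lemma~\ref{basic} and by running through all
sets $e$ and pairs of types, testing derivability for fewer curves. Formula
\eqref{normal} then applies the claim a fixed number of times. So each extra
curve adds a fixed polynomial in $n$ to the space needed. There are at most
$n+3$ curves, and we can run through the accepting types in polynomial space.
Thus satisfiability over $(\R^2,\prec)$ is in $\PS$, and so is validity.

The translation in the proof of Theorem~\ref{decidable} at most doubles the
number of distinct subformulas. Storing each of them once, we obtain the same
bound for $(\R^2,\preceq)$.
\end{proof}

\section*{Appendix}

Applying increasing bijections to the two coordinates separately preserves
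strips, seams and the types they realise. We call this \emph{rescaling}.

\begin{proof}[Proof of Lemma~\ref{drop} (drops)]
Choose $z$ with $y<z<f_\mu(x^+)$ and let $u=\sup\{x'\mid f_\mu(x')\ge z\}$.
Then $x<u<b$, and $f_\mu(u^-)\ge z>f_\mu(x')$ for all $x'>u$. So
$(u,f_\mu(u^-))$ is a tip in the open set of points later than $(x,y)$. By
(S2), that set contains a witness.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{truth} (truth)]
Every nonempty open rectangle is isomorphic to $(\R^2,\prec)$. Suppose first
that $\phi$ is satisfied in a model on $(0,1)^2$. Label each point of this
square with the marks $\F\psi$ and $\P\psi$ for which $\psi$ holds there, and
all other points of $(0,1)\times\R$ with $\emptyset$. Put $f_\lo=0$,
$f_\hi=1$ and
\begin{align*}
f_{\F\psi}(x)&=\sup\bigl(\{0\}\cup
  \{y'\mid\psi\text{ holds at some }(x',y')\text{ with }x'>x\}\bigr),\\
f_{\P\psi}(x)&=\inf\bigl(\{1\}\cup
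  \{y'\mid\psi\text{ holds at some }(x',y')\text{ with }x'<x\}\bigr).
\end{align*}
The function $f=f_{\F\psi}$ is nonincreasing and right-continuous. In the
square, $\F\psi$ holds at $(x,y)$ exactly when $y<f(x^+)$, and $\psi$ holds
there only if $y\le f(x^-)$. With the duals, this gives (S1).

If $(x,f(x^-))$ is a tip and $u<x<u'$, then $f(u)>f(u')\ge0$. So $f(u)$ is the
supremum of the heights of the witnesses with abscissa in $(u,u']$. Letting
$u$ and $u'$ tend to $x$ gives (S2). Similarly, if $f(1^-)>0$ then each $f(u)$
is the supremum of the heights of the witnesses to the right of $u$, so
$\F\psi$ is flagged at $1^-$. The duals hold too, and $\F\phi$ has a witness.
Hence the type of this strip is accepting.

Conversely, let a strip over $(a,b)$ realise an accepting type. No label
contains $\lo$ or $\hi$, so their curves are constant by Lemma~\ref{drop}. All
witnesses lie in the open rectangle $Q=(a,b)\times(f_\lo,f_\hi)$, which is
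nonempty because $\F\phi$ has a witness. At each point of $Q$ choose an
assignment $v$ that produces its label in Definition~\ref{labels}. This
defines a valuation on $Q$. We claim that for $(x,y)\in Q$ and $\mu=\F\psi$,
\[
y<f_\mu(x^+)\iff\mu\text{ has a witness }(x',y')\succ(x,y).
\]
Given such a witness, \eqref{side} yields $y<y'\le f_\mu(x'^-)\le f_\mu(x^+)$.
For the converse, use Lemma~\ref{drop} if $y\ge f_\mu(b^-)$. Otherwise
$f_\mu(b^-)>y>f_\lo$, so $\mu$ is flagged at $b^-$, and a witness close to
$(b,f_\mu(b^-))$ will do. The dual claim holds for $\P\psi$.

By induction on formulas, the values prescribed by \eqref{stipulate} are
therefore the actual truth values in $Q$, and the witnesses of a mark $\F\psi$
or $\P\psi$ are exactly the points where $\psi$ holds. So $\phi$ holds at any
witness of $\F\phi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{basic}]
By running through truth assignments we can list $\Lambda(c',d')$, for any
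$c'\subseteq d'$, in polynomial space. An open interval or open region can be
\emph{filled densely} from a nonempty finite family of labels, so that each
label occurs on a dense subset.

Flat seams and flat strips exist exactly when $\Lambda(c,c)$, $\Lambda(c,d)$
and $\Lambda(d,d)$ are all nonempty, for a flat strip has no tips. Let $U$ be
the union of all labels in these three families. Dense filling below, on and
above the common curve gives a flat strip of type $(\pi_U,\pi_U,U)$. The type
of every flat strip is a weakening of this one.

On a seam, the numbers $f_\mu(x^\pm)$ divide the line into at most $2|D|$
points and $2|D|+1$ open intervals. On each of these the family in (S1) is
constant, and depends only on the order of those numbers. Refilling each
interval densely from its whole family loses no realised type. So it suffices
to run through the possible orders and the labels of the finitely many points,
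check that each interval's family is nonempty, and test
Definition~\ref{type}. One of the points is in the closure of the witnesses of
$\mu$ exactly when $\mu$ is in its label or in a label of an adjacent interval.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{stack} (stacks)]
Rescale the $(c,e)$-strip onto $(0,1)\times(-\infty,0)$ and the $(e,d)$-strip
onto $(0,1)\times(0,\infty)$. Points above all curves of the first strip have
labels in $\Lambda(e,e)$; use one such label along the line $y=0$. Conditions
(S1) and (S2), flags and content are inherited from the two halves.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{join} (joins)]
Take strips realising $(s,t,K)$ and $(s',t',K')$, and a seam realising
$(t,s',J)$. The preorders match, so after rescaling the strips lie on either
side of the seam, at abscissa $x$ say, and their curves have the limits that
the seam prescribes. Set $f_\mu(x)=f_\mu(x^+)$. Only (S2) on the seam needs
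checking.

Let $(x,f_\mu(x^-))$ be a tip of a future mark $\mu$. If $\mu$ moves in the
seam, Definition~\ref{type} provides witnesses, either on the seam or, through
a flag of $t$, in the left strip. If not, then $f_\mu(x'^-)<f_\mu(x^+)$ for
all $x'>x$. Lemma~\ref{drop} and \eqref{side}, applied over $(x,x')$, give
witnesses there with heights arbitrarily close to $f_\mu(x^+)=f_\mu(x^-)$. Now
let $x'\downarrow x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{limit} (limits)]
We realise $(s,\pi_K,K)$. Take a strip realising $(s,t,K)$ and attach on its
right a seam realising $(t,s,\emptyset)$. The curves start at heights
$h_1<\dots<h_k$ and leave the seam at heights $h'_1<\dots<h'_k$, grouped in
the same way. We have $h'_1\le h_1$, and $h'_i<h_i$ for $i>1$ because those
curves move.

Let $g\colon\R\to\R$ send each $h_i$ to $h'_i$, interpolate linearly between
these points, and have slope $\frac12$ outside $[h_1,h_k]$. This increasing
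bijection has a unique fixed point $h\le h_1$, with $g(y)<y$ above $h$ and
$g(y)>y$ below $h$. Hence $g^j(y)\to h$ for every $y$.

For $j\ge0$, place a copy of the strip and seam over
$(1-2^{-j},1-2^{-j-1}]$, rescaled vertically by $g^j$. Consecutive copies fit
together as in the proof of Lemma~\ref{join}. Since (S1) and (S2) are local,
we obtain a strip over $(0,1)$. All its curves tend to $h$ at the right end,
and the copies of each witness tend to $(1,h)$. So it realises $(s,\pi_K,K)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{shuffle} (shuffles)]
For each member of $W$, choose a block with that member in its content.
Realise its types by a strip and seams, rescaled to fit together, and add a
flat seam at any end that lacks a seam. We obtain finitely many \emph{pieces},
each a single seam or a strip between two seams. The curves of a piece all
arrive at one \emph{entry point} and leave from one \emph{exit point}.

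Enumerate the rationals in $(0,1)$ as $r_1,r_2,\dots$ and assign a piece to
each, so that every piece is assigned to a dense set. Shrink the piece
assigned to $r_i$ by the factor $2^{-i}$ in both coordinates. Let
$(w_i,-h_i)$ be the resulting displacement from its entry to its exit, so
$w_i,h_i\ge0$. For $0<u<1$ put
\[
X(u)=u+\sum_{r_i<u}w_i,\qquad Y(u)=-u-\sum_{r_i<u}h_i.
\]
These functions are bounded, strictly monotone and left-continuous. Their
only jumps are by $w_i$ and $-h_i$ at $r_i$. At $(X(u),Y(u))$ place the entry
point of the shrunken piece assigned to $u$, or of a flat seam if $u$ is
irrational. Its exit point is then $(X(u^+),Y(u^+))$. The intervals
$[X(u),X(u^+)]$ partition an open interval, over which we now have labels and
bounded nonincreasing curves. The curves have the one-sided limits that the
seams prescribe, so (S1) holds.

Since the scale factors tend to $0$, witnesses of every member of $W$ converge
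to each entry point from the left and to each exit point from the right. For
the same reason they converge to the two ends of the curves, where all the
curves meet.

To check (S2), consider a tip of a future mark $\mu\in D\subseteq W$. If it is
on the first or only seam of a piece, or on a seam placed at an irrational, it
is an entry point. If it is inside the strip of a piece, (S2) is inherited. If
it is on the last seam of a piece, then either $\mu$ does not move there and
the tip is the exit point, or Definition~\ref{type} provides the witnesses.

Every curve moves, because $Y$ is strictly decreasing. So the strip realises
$(\pi_D,\pi_D,W\cup\dot D)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cut} (cutting)]
If a future mark $\mu$ moves in the seam at $x$, then $(x,f_\mu(x^-))$ is a
tip, and so is in the closure of the witnesses of $\mu$. By \eqref{side},
witnesses to the right of $x$ have height at most $f_\mu(x^+)<f_\mu(x^-)$. So
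the tip is in the closure of those on the seam or of those to its left, as
Definition~\ref{type} requires. The second assertion follows because states
are determined locally, and the content of $S$ is the union of the contents of
the strips and seams into which it is cut.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{split} (splitting)]
Let $e$ be $c$ together with the lower marks. Choose $h<h'$ with
$f_\mu(a^+)<h$ for all lower $\mu$ and $h'<f_\nu(b^-)$ for all upper $\nu$.
The region $y<h'$ with the lower curves rescales to a $(c,e)$-strip, and the
region $y>h$ with the upper curves rescales to an $(e,d)$-strip. Indeed (S1)
is unchanged, and (S2) and the flags depend only on labels near the curve
concerned. Every witness lies in at least one of the two regions. So the type
of $S$ is the stack of their types, which are derivable by the induction
hypothesis.
\end{proof}

\end{document}
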